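# Discrete models of scattering which conserve probability

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which non-Hermitian nearest-neighbour lattice Hamiltonians obey $|R|^2+|T|^2=1$ for waves incident from one side. At finite range the on-site energies and the products of opposite hoppings must be real, except in two explicit nonreciprocal families. At infinite range, and for equal left and right transmittances, the one-sided law forces unitarity of the whole $S$-matrix when the interaction decays quasi-analytically. At every slower rate there is a ${\cal PT}$-symmetric counterexample. The models with a unitary $S$-matrix are precisely the exponentially localized triangular transforms of real ones. Their imaginary part either vanishes or decays at a rate fixed by a bound state.

PACS 03.65.Nk, 03.80.+r  MSC: 81U15, 47B36, 39A70, 30D60

## 1 Introduction

On a one-dimensional lattice of step $h$, after a shift and rescaling of the energy, free motion is generated by $(H_0\psi)_n=-\psi_{n-1}-\psi_{n+1}$. The most general nearest-neighbour deformation $H=H_0+W$ reads

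$$(H\psi)_n=-(l_{n-1}\psi_{n-1}+v_n\psi_n+u_n\psi_{n+1}),\tag{1}$$

with complex coefficients. We measure the interaction by

$$d_n=|u_n-1|+|l_n-1|+|v_n|,\qquad \tau(N)=\sum_{|n|\ge N}(1+n^2)\,d_n, \tag{2}$$

and assume throughout that $u_nl_n\ne0$ and $\tau(0)<\infty$. The range $M$ is finite if $d_n=0$ for $|n|>M$. We abbreviate

$$p_n=u_nl_n,\qquad U=\prod_n u_n,\qquad L=\prod_n l_n .$$

At the energy $E=-2\cos\varphi$, $\varphi\in(0,\pi)$, a wave incident from the left satisfies

$$\psi_n\simeq e^{in\varphi}+R\,e^{-in\varphi}\quad(n\to-\infty),\qquad \psi_n\simeq T\,e^{in\varphi}\quad(n\to+\infty).\tag{3}$$

We call $H$ *conservative* if

$$|R|^2+|T|^2=1\tag{4}$$

at every $\varphi$ for which this solution exists. Unitarity of the $S$-matrix is a stronger demand, since it also involves waves incident from the right.

Responding to difficulties raised by Jones [1], Znojil [2] studied the model

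$$v_n=0,\qquad u_{-M}=l_{M-1}=1+g,\qquad l_{-M}=u_{M-1}=1-g,$$

with real $g$ and all other bonds free. He verified (4) at $M=1,2,3$ and suggested ${\cal PT}$-symmetry as the cause. By this symmetry we mean $H_{-n,-m}=\overline{H_{nm}}$, which agrees with [2] for real matrices.

Other work has supplied further examples and sufficient conditions. Diagonal metrics were constructed in [3]. Jin and Song [4] proved (4) for Hermitian clusters joined by anti-Hermitian couplings. Jin [5] proved unitarity for pseudo-Hermitian centres whose metric is a unitary involution acting trivially on the contact sites. Combined with a diagonal rescaling, these results explain the model of [2] at every $M$, and we claim no novelty for that case.

In the continuum, Ahmed [6] found unitary regimes of the complex Scarf II potential and asked which other ${\cal PT}$-symmetric structures have them. Mostafazadeh [7] derived generalized unitarity relations, and used analyticity to exclude broadband invisibility for rapidly decaying potentials. Slowly decaying potentials can be reflectionless from one side [8], although this construction fails for static potentials on a lattice [9]. Complex lattices invisible from both sides were built in [10].

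Our aim is the converse: to find *all* models which obey (4). We know of no earlier result of this kind. Theorem 1 gives the complete list at finite range. Theorems 2 and 3 locate the exact decay rate at which (4) ceases to imply unitarity, and Theorem 4 describes all unitary models. No symmetry, metric or reality of the spectrum is assumed.

## 2 Conservative discrete models of scattering

Put $z=e^{i\varphi}$, $\lambda=z+1/z$, and write $\tilde f(z)=f(1/z)$. The substitution $y_n=\psi_n\prod_{j\ge n}l_j$ turns the Schrödinger equation into

$$y_{n-1}=(\lambda-v_n)\,y_n-p_n\,y_{n+1}.\tag{5}$$

We need some properties of its Jost solution $y_n\simeq z^n$, $n\to+\infty$. The construction is standard [11], and we repeat it because the coefficients are complex. With $s_m=v_my_m+(p_m-1)y_{m+1}$ and $\sigma_r=(z^r-z^{-r})/(z-z^{-1})$,

$$y_n=z^n-\sum_{m>n}\sigma_{m-n}\,s_m .\tag{6}$$

Iteration expresses $z^{-m}s_m$ as a sum over the chains $m=m_1<\dots<m_k$. With $r_i=m_{i+1}-m_i$, a chain contributes

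$$(-1)^{k-1}\big(v_{m_k}+(p_{m_k}-1)z\big)\prod_{i<k}z^{r_i}\big(v_{m_i}\sigma_{r_i}+(p_{m_i}-1)\sigma_{r_i-1}\big).$$

This is a polynomial of degree at most $2(m_k-m_1)+1$. On $|z|\le1$ it is bounded by $\prod_i(c\,d_{m_i})\prod_{i<k}r_i$, where $r_i\le(1+|m_i|)(1+|m_{i+1}|)$. Each index thus carries at most a second power, and the two end indices at most a first power.

Since $\prod_m\big(1+c(1+|m|)^2d_m\big)<\infty$, the sum over all chains converges uniformly, even after one differentiation in $z$. The chains containing an index $|m_i|\ge N$ contribute $O(\tau(N))$.

For $|z|=1$, $z\neq\pm1$, eq. (6) gives $y_n\simeq az^n+bz^{-n}$ as $n\to-\infty$, where

$$(z-z^{-1})(a-1)=\sum_m z^{-m}s_m,\qquad (z-z^{-1})\,b=-\sum_m z^ms_m .\tag{7}$$

The estimates above yield three facts.

- **(i)** $z^{-n}y_n$ is analytic in the unit disc, continuous on its closure, equal to $1$ at $z=0$, and bounded uniformly in $n\ge0$.
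- **(ii)** $D(z)=(1-z^2)a(z)$ is analytic in the disc and $C^1$ on its closure, with $D(0)=1$.
- **(iii)** On the circle, $(z-z^{-1})a$ and $(z-z^{-1})b$ lie within $O(\tau(N))$ of trigonometric polynomials of degree at most $4N$.

The Wronskian of $y$ and $\tilde y$ is multiplied by $p_n$ at each step to the left. Hence

$$a\tilde a-b\tilde b=UL,\tag{8}$$

a relation of the kind exploited in [7]. The waves incident from the left and from the right are proportional to $y$ and $a\tilde y-\tilde b y$, so that

$$S=\begin{pmatrix}R&T_{\rm r}\\ T&R_{\rm r}\end{pmatrix}=\frac1a\begin{pmatrix}b&U\\ L&-\tilde b\end{pmatrix}.\tag{9}$$

By (ii), $a$ vanishes at most on a null set. By continuity, $H$ is therefore conservative exactly when

$$|a|^2-|b|^2=|L|^2\tag{10}$$

for all $\varphi\in(0,\pi)$.

We say that $H$ is of **type I** if all $v_n$ and $p_n$ are real and $U=\bar L$. Then $\tilde a=\bar a$ and $\tilde b=\bar b$, so (8) and (9) show that $S$ is unitary. The model of [2] is of type I for all $M$ and $g\ne\pm1$, because $U=L=1-g^2$.

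### 2.1 $M<\infty$

If $(v_n,p_n)=(0,1)$ for all $n$, then $a=1$, $b=0$, and (10) says that $H$ is of type I. Otherwise we shift the origin so that $n=0$ is the last site with $(v_n,p_n)\neq(0,1)$, and write

$$v=v_0,\qquad p=p_0,\qquad q=p_{-1},\qquad \beta={\rm Im}\,v_{-1}.$$

Then $y_0=1$ and $y_{-1}=z^{-1}-v+(1-p)z$. The current $j_n={\rm Im}(\bar y_ny_{n+1})$ is a trigonometric polynomial in $\varphi$, and (5) gives

$$j_{n-1}=({\rm Im}\,v_n)\,|y_n|^2+({\rm Im}\,p_n)\,{\rm Re}(\bar y_ny_{n+1})+({\rm Re}\,p_n)\,j_n .\tag{11}$$

Far to the left, $j_n=(|a|^2-|b|^2)\sin\varphi$. Thus (10) means that $j_n=|L|^2\sin\varphi$ there.

Set $(\kappa,\epsilon)=(1-p,0)$ if $p\ne1$, and $(\kappa,\epsilon)=(-v,1)$ if $p=1$. In both cases $\kappa\neq0$, and induction in (5) gives

$$y_{-m}=z^{-m}+\dots+\kappa z^{m-\epsilon},\qquad m\ge1 .$$

For $m\ge2$ the three functions on the right of (11) have different degrees:

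- $|y_{-m}|^2$ has degree $2m-\epsilon$, with leading coefficient $\kappa$.
- ${\rm Re}(\bar y_{-m}y_{-m+1})$ has degree $2m-1-\epsilon\ge2$, with leading coefficient $\kappa$.
- $j_{-m}$ has lower degree, because the two extreme coefficients of $\bar y_{-m}y_{-m+1}$ are $\kappa$ and $\bar\kappa$.

Suppose that $j_{-m-1}$ is a multiple of $\sin\varphi$. Comparing degrees, we get first ${\rm Im}\,v_{-m}=0$, then ${\rm Im}\,p_{-m}=0$, and finally $j_{-m}=j_{-m-1}/p_{-m}$. Starting far to the left, we find that $H$ is conservative if and only if $v_n$ and $p_n$ are real for all $n\le-2$ and

$$j_{-2}\prod_{n\le-2}p_n=|L|^2\sin\varphi .$$

It remains to evaluate $j_{-2}=\beta|y_{-1}|^2+{\rm Im}(q\,\bar y_{-1})$. Its second harmonic vanishes exactly when $\beta(1-p)=0$, and then

$$j_{-2}=\big[\beta(1+|v|^2)-{\rm Im}(q\bar v)\big]+\big[{\rm Im}\big(q(2-\bar p)\big)-2\beta\,{\rm Re}\,v\big]\cos\varphi+\mu\sin\varphi,\tag{12}$$

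where $\mu={\rm Re}(q\bar p)+2\beta\,{\rm Im}\,v$. Both square brackets must vanish. If $\beta=0$ and $q$ is real, this makes $p$ and $v$ real, and $H$ is of type I. The two remaining cases complete the list.

**Theorem 1.** *A Hamiltonian (1) of finite range is conservative if and only if it is of type I or of the following type II. The numbers $v_n,p_n$ are real for $n\le-2$, one has $|L|^2=\mu\prod_{n\le-2}p_n$, and either*

- *(IIa) $\beta=0$, $q$ is not real, and $v$ and $2-p$ are real multiples of $q$; or*
- *(IIb) $\beta\ne0$, $p=1$, ${\rm Im}\,q=2\beta\,{\rm Re}\,v$ and ${\rm Im}(q\bar v)=\beta(1+|v|^2)$.*

Substitution shows that $|qp|^2-\mu^2$ equals $4({\rm Im}\,q)^2$ in case (IIa) and $4\beta^2$ in case (IIb). Every model of type II therefore has $|T|<|T_{\rm r}|$, and its $S$-matrix is not unitary. An example is the gain–loss dimer

$$v_{-1}=-\tfrac{2i}{3},\qquad v_0=\tfrac i2,\qquad u_{-1}=\tfrac53,$$

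with all other coefficients free. It obeys (4) at every energy, while $|T_{\rm r}|=\frac53|T|$.

${\cal PT}$-symmetry means $u_n=\bar l_{-n-1}$ and $v_n=\bar v_{-n}$. It implies $U=\bar L$ and so excludes type II. Hence *a ${\cal PT}$-symmetric chain of finite range is conservative if and only if all $v_n$ and $p_n$ are real.*

### 2.2 $M=\infty$, fast decay

At infinite range there is no highest power of $z$ to inspect. Instead, suppose that (10) holds both at $z$ and at $1/z$. Then (8) gives

$$|UL+b\tilde b|^2=(|L|^2+|b|^2)(|L|^2+|\tilde b|^2).\tag{13}$$

The left side is at most $(|UL|+|b\tilde b|)^2$, and the right side is at least $(|L|^2+|b\tilde b|)^2$. Hence $|U|\ge|L|$.

Now let $|U|=|L|$ and put $\omega=UL/|L|^2$. The two sides of (13) differ by $|L|^2|\tilde b-\omega\bar b|^2$, so $\tilde b=\omega\bar b$. Then (8) gives $\tilde a=\omega\bar a$.

If this holds on the whole circle, the identity $D(z)=\omega\overline{D(\bar z)}$ extends into the disc, and $D(0)=1$ forces $\omega=1$. We obtain

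$$U=\bar L,\qquad \tilde a=\bar a,\qquad\tilde b=\bar b ,\tag{14}$$

and $S$ is unitary.

Conversely, let $S$ be unitary for $\varphi\in(0,\pi)$. Then $|U|=|L|$, eq. (10) holds, and orthogonality of the columns gives $\bar L\tilde b=U\bar b$. By (8), $a\tilde a=(U/\bar L)|a|^2$. So (10) also holds at $1/z$, and (14) follows. *Unitarity is thus equivalent to (14).*

The question is therefore whether (10) propagates from the upper half of the circle to the lower half. We use a theorem of Beurling [12]:

> Let $f\in C[-1,1]$, and let $E_k$ be the error of its best uniform approximation by polynomials of degree at most $k$. If $\sum_k k^{-2}\log E_k=-\infty$ and $f$ vanishes on a set of positive measure, then $f\equiv0$.

Assume that the decay is quasi-analytic,

$$\sum_{N\ge1}\frac{\log\tau(N)}{N^2}=-\infty,\tag{15}$$

and that (4) holds on a set of positive measure. By (iii), the function

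$$F(\varphi)=\sin^2\varphi\,\big(|a|^2-|b|^2-|L|^2\big)$$

is continuous on the circle and lies within $O(\tau(N))$ of a trigonometric polynomial of degree at most $8N$.

Fix any $\varphi_0$. The product $F(\varphi_0+\varphi)F(\varphi_0-\varphi)$ is a function of $\cos\varphi$ with $E_{16N}=O(\tau(N))$, and it vanishes on a set of positive measure. By Beurling's theorem it vanishes identically, so $F(\varphi_0)=0$. This proves the following.

**Theorem 2.** *Let (15) hold, and let (4) hold on a set of $\varphi$ of positive measure. Then $H$ is conservative and $|T|\le|T_{\rm r}|$. Its $S$-matrix is unitary if and only if $|U|=|L|$.*

The condition $|U|=|L|$ is automatic for complex symmetric and for ${\cal PT}$-symmetric $H$. Condition (15) holds for all exponentially decaying interactions, and even for $d_n=O(e^{-|n|/\log|n|})$.

### 2.3 $M=\infty$, slow decay

We now show that (15) cannot be weakened. Let $\varepsilon(N)>0$ be nonincreasing, with $\sum N^{-2}\log\varepsilon(N)>-\infty$. We prescribe $b$ and then construct $H$, using the Paley–Wiener product of sines and the layered-medium form of the nonlinear Fourier transform [13].

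**The choice of $b$.** Put

$$\nu(N)=\log\frac{\varepsilon(0)}{\varepsilon(N)}+6\log(1+N),\qquad k_j=\lceil\nu(2^{j+1})\rceil .$$

Since $\nu$ is increasing and $\sum\nu(N)/N^2<\infty$, we have $\sum k_j2^{-j}<\infty$. Convolve, over all $j\ge j_0$, $k_j$ copies of the uniform probability density on $[-2^{-j}e,\,2^{-j}e]$, and centre the result at $\varphi=-\pi/2$. For large $j_0$ it is supported inside $(-\pi,0)$. Its Fourier transform at $2^j\le|m|\le2^{j+1}$, $j\ge j_0$, is at most $e^{-k_j}\le e^{-\nu(|m|)}$ in modulus.

Multiplying by $i\eta$ with a small $\eta>0$, we obtain a nonzero function $b=\sum\hat b_mz^m$ such that

$$b=0\ \text{ for }\varphi\in[0,\pi],\qquad \hat b_{-m}=-\overline{\hat b_m},\qquad |\hat b_m|\le c\,\eta\,\varepsilon(|m|)(1+|m|)^{-6}.$$

**An auxiliary chain.** For a small sequence $\gamma\in\ell^1$ and $\zeta^2=z$, consider

$$(1-\gamma_m)\chi_{m+1}+(1+\gamma_m)\chi_{m-1}=(\zeta+\zeta^{-1})\chi_m .\tag{16}$$

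Write $\chi$ on each bond as a combination of $\zeta^m$ and $\zeta^{-m}$. Eq. (16) holds if the two coefficients to the left of site $m$ arise from those to its right by the matrix

$$\frac1{1+\gamma_m}\begin{pmatrix}1&\gamma_mz^{-m}\\ \gamma_mz^m&1\end{pmatrix}.$$

Applying (16) twice shows that $\psi_n=\chi_{2n}$ solves $H\psi=-\lambda\psi$ with

$$\begin{aligned}u_n&=(1-\gamma_{2n})(1-\gamma_{2n+1}),\qquad l_n=(1+\gamma_{2n+1})(1+\gamma_{2n+2}),\\ v_n&=\gamma_{2n+1}-\gamma_{2n-1}-\gamma_{2n}(\gamma_{2n+1}+\gamma_{2n-1}).\end{aligned}\tag{17}$$

Here $L=\prod(1+\gamma_m)$. Multiplying out the matrices, we find that $a-1$ and $b$ are the sums over even $k\ge2$ and over odd $k$, respectively, of

$$\sum_{m_1<\dots<m_k}\gamma_{m_1}\cdots\gamma_{m_k}\,z^{\,m_k-m_{k-1}+\dots\pm m_1}.\tag{18}$$

**Inversion.** In terms of Fourier coefficients, $\hat b=\gamma+{\cal N}(\gamma)$, where ${\cal N}$ collects the terms with $k\ge3$. On the ball $\|\gamma\|_1\le\frac12$ the map ${\cal N}$ has Lipschitz constant at most $\cosh\frac12-1<\frac12$. For small $\eta$ the contraction principle gives a unique $\gamma$ in this ball with the prescribed $b$.

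The map ${\cal N}$ commutes with the involution $\gamma_m\mapsto-\bar\gamma_{-m}$. By uniqueness $\gamma_{-m}=-\bar\gamma_m$, and (17) then gives $v_{-n}=\bar v_n$ and $p_{-n-1}=\bar p_n$.

For odd $k$ the exponent in (18) lies between $m_1$ and $m_k$. The tails $t_N(\gamma)=\sum_{|m|\ge N}|\gamma_m|$ therefore satisfy $t_N({\cal N}(\gamma))\le(\cosh\frac12-1)\,t_N(\gamma)$. Hence $t_N(\gamma)\le2t_N(\hat b)$, and by (17)

$$d_n\le c'\eta\,\varepsilon(|n|)(1+|n|)^{-5}.$$

**The amplitudes.** Since $b\tilde b\equiv0$, eq. (8) says that $\log a+\log\tilde a$ is constant. By (18), $a$ is close to $1$, and $\log a$ contains only positive powers of $z$. It follows that $a\equiv1$ and $UL=1$.

Finally, replace both $u_n$ and $l_n$ by the principal root $\sqrt{p_n}$. This preserves $a$, $b$ and the form of the bound on $d_n$. It also makes $U=L=1$, since their common value is close to $1$ and has square $1$. For small $\eta$ we arrive at the following model.

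**Theorem 3.** *For every positive nonincreasing $\varepsilon$ with $\sum N^{-2}\log\varepsilon(N)>-\infty$ there is a complex symmetric, ${\cal PT}$-symmetric Hamiltonian (1) with $\tau(N)\le\varepsilon(N)$ such that*

$$R\equiv0,\qquad T\equiv T_{\rm r}\equiv1,\qquad R_{\rm r}\not\equiv0 .$$

*It is conservative, and its $S$-matrix is not unitary.*

In particular, this can happen at the decay rate $e^{-|n|/\log^2|n|}$.

### 2.4 $S^\dagger S=I$

We now describe all unitary models, assuming only $\tau(0)<\infty$. Call a matrix $K$ *localized* if $|K_{nm}|\le c\rho^{|n|+|m|}$ for some $\rho<1$, and put

$$\delta_n=|{\rm Im}\,v_n|+|{\rm Im}\,p_n| .$$

The method is to compare $H$ with its complex conjugate, as one compares two operators in the uniqueness proofs of inverse scattering.

Choose $\alpha_n$ with $\alpha_n^2=p_n$ and $\alpha_n\to1$. Put $A_n=\prod_{j\ge n}\alpha_j$ and $A=\prod_j\alpha_j$. By (14), $A$ is real. A bounded, boundedly invertible diagonal similarity turns $-H$ into the complex symmetric matrix $J$ with diagonal $v_n$ and off-diagonal entries $\alpha_n$.

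The Jost solutions of $J$ are $f^+_n=y_n/A_n$ and its mirror analogue $f^-_n\simeq z^{-n}$, $n\to-\infty$. As $z\to0$,

$$f_n^+=A_n^{-1}z^n(1+O(z)),\qquad f_n^-=A_nA^{-1}z^{-n}(1+O(z)).\tag{19}$$

They satisfy

$$Af^+=a\tilde f^-+bf^-,\qquad w:=\alpha_n(f_n^+f_{n+1}^--f_{n+1}^+f_n^-)=\frac{D}{Az},\tag{20}$$

the first relation on the circle and the second also inside it. The matrix $\bar J=J^\dagger$ has the Jost solutions $g^\pm(z)=\overline{f^\pm(\bar z)}$. By (14) they obey (20) with the same $a$, $b$ and $w$.

**A meromorphic function of the energy.** Define

$$\Phi_{nm}=\frac{g_n^+f_m^--g_n^-f_m^+}{w}.\tag{21}$$

On the circle, (20) gives $\Phi_{nm}=(\tilde g_n^-f_m^--g_n^-\tilde f_m^-)/(z^{-1}-z)$, which is invariant under $z\to1/z$. Moreover $|D|\ge|L||1-z^2|$ there, by (10). As a function of $\lambda$, $\Phi_{nm}$ therefore continues analytically across $(-2,2)$.

The same inequality shows that $D$ and $D'$ cannot both vanish at $z=\pm1$. By (ii), $|D|\ge c|z\mp1|$ near these points in the closed disc. This has two consequences. First, $D$ has finitely many zeros $z_j$ in the open disc, and each gives an eigenvalue $z_j+1/z_j$ of $J$. Second, $\Phi_{nm}=O(|\lambda\mp2|^{-1/2})$, so the singularities at $\lambda=\pm2$ are removable.

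Thus $\Phi_{nm}$ is meromorphic in $\lambda$, with poles only at the eigenvalues. Let $\rho_*$ be the largest $|z_j|$ at which some $\Phi_{nm}$ has a pole, and let $\rho_*=0$ if there is no pole.

**An intertwiner.** Integrating over a large circle, set

$$C_{nm}=\frac1{2\pi i}\oint\frac{g_n^+f_m^-}{w}\,d\lambda .$$

The difference equations give $\bar JC=CJ$. By (19), $C$ is upper triangular with diagonal $\theta_n=A_n/\bar A_n$. Since $A$ is real, $\theta_n\to1$ at both ends. The same integral with $g_n^-f_m^+$ in the numerator gives $C^\dagger$. Hence $(C-C^\dagger)_{nm}$ is the sum of the residues of $\Phi_{nm}$.

If $w$ has a zero of order $k$ at $z_j$, then $f^+$ and $f^-$ are proportional modulo $(z-z_j)^k$, with a nonvanishing analytic factor independent of the site. The same holds for $g^+$ and $g^-$. In computing the residue we may therefore use, for each of the indices $n$ and $m$, the solution that decays on that side of the origin.

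By (i) and Cauchy's formula, the residue is $O(\rho^{|n|+|m|})$ for every $\rho>|z_j|$. Since $C$ is triangular and $(C-C^\dagger)_{nn}=2i\,{\rm Im}\,\theta_n$, we get

$$|(C-I)_{nm}|\le c_\rho\,\rho^{|n|+|m|}\qquad\text{for every }\rho\in(\rho_*,1).\tag{22}$$

The identity $\bar J-J=(C-I)J-\bar J(C-I)$ then gives $\delta_n=O(\rho^{2|n|})$. If $\rho_*=0$, then $C=C^\dagger$ is diagonal with entries $\pm1$, and $\delta_n\equiv0$.

**The rate is exact.** Suppose that $\delta_n=O(r^{2n})$ as $n\to+\infty$, with $0<r<\rho_*$. Let $Y_N(\lambda)$ and $Z_N(\lambda)$ be the transfer matrices of $J$ and $\bar J$ from the sites $0,1$ to the sites $N,N+1$. Let $\Omega$ be the open ellipse $\{z+1/z:\ r<|z|\le1\}$.

The one-step matrices tend to the free one, whose eigenvalues are $z^{\pm1}$. On each compact subset of $\Omega$ we therefore have $\|Y_N\|,\|Z_N^{-1}\|=O(r_1^{-N})$ for some $r_1>r$. Successive terms of $Z_N^{-1}Y_N$ differ by $O((r/r_1)^{2N})$, so the limit $Q=\lim Z_N^{-1}Y_N$ exists and is analytic in $\Omega$.

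On $(-2,2)$ the matrices $Z_N^{-1}$ are bounded and $f_n^+-g_n^+\to0$. Hence $Q$ maps the initial data of $f^+$ and $\tilde f^+$ to those of $g^+$ and $\tilde g^+$. By (20) and (8), it also maps the initial data of $f^-$ to those of $g^-$. These relations extend by analyticity to $r<|z|<1$.

Now $f_m^\pm=\xi\,{\bf f}^\pm$ and $g_n^\pm=\xi'Q\,{\bf f}^\pm$, where ${\bf f}^\pm$ are the initial data of $f^\pm$, and $\xi,\xi'$ are row vectors polynomial in $\lambda$. The numerator of (21) is the determinant with rows $\xi'Q$ and $\xi$, multiplied by $\det({\bf f}^+,{\bf f}^-)=w/\alpha_0$. So no $\Phi_{nm}$ has a pole in $\Omega$, contradicting $r<\rho_*$. The end $n\to-\infty$ is treated in the same way.

**Reduction to type I.** The matrix $C^\dagger$ also intertwines $J$ with $J^\dagger$, and hence so does

$$\Theta_t=(\tfrac12+it)\,C+(\tfrac12-it)\,C^\dagger .$$

By (22), $\Theta_t-I$ is localized. The Fredholm determinants of $\Theta_t$ and of its restrictions to the half-lines $(-\infty,n]$ are entire in $t$. None of them vanishes at $t=-i/2$, where $\Theta_t=C$ is triangular. We can therefore fix a real $t$ at which all of them are nonzero.

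Then $\Theta=\Theta_t=I+K$ is Hermitian and invertible. Its restrictions $\Theta^{(n)}$ have uniformly bounded inverses, because, extended by the identity, they converge in norm to $I$ and to $\Theta$ at the two ends.

Let $x^{(n)}$ be the vector supported in $(-\infty,n]$ with $x^{(n)}_n=1$ and $(\Theta x^{(n)})_m=0$ for $m<n$. It is found by applying the inverse of $\Theta^{(n-1)}$ to the $n$-th column of $K$. It thus differs from the $n$-th basis vector by $O(\rho^{|n|})$ in norm, and for $m<n$

$$x_m^{(n)}=-(Kx^{(n)})_m=O(\rho^{|m|+|n|}).$$

The matrix $X$ with columns $x^{(n)}$ is upper triangular with unit diagonal, and $X-I$ is localized. By construction $\Delta=X^\dagger\Theta X$ is real and diagonal. Its entries tend to $1$, and they are nonzero because each $\Theta^{(n)}$ is invertible. The inverse $X^{-1}=\Delta^{-1}X^\dagger\Theta$ is then triangular too, and $X^{-1}-I$ is localized.

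The matrix $J'=X^{-1}JX$ vanishes below its first subdiagonal, whose entries are $\alpha_n$. Also $\Delta J'=X^\dagger\Theta JX$ is Hermitian. Therefore $J'$ is tridiagonal, its diagonal is real, and its hopping products

$$p_n'=|\alpha_n|^2\,\Delta_{n+1}/\Delta_n$$

are real, with $\prod p'_n=|L|^2$. Undoing the diagonal similarity, we obtain a Hamiltonian $H'$ with $L'=L$ and $U'=\bar L$, which is of type I.

Conversely, if $X-I$ is localized, then $X$ does not change the asymptotics of bounded solutions, and so does not change $S$. We have proved:

**Theorem 4.** *The $S$-matrix of (1) is unitary if and only if $H=XH'X^{-1}$, where $H'$ is of type I, $X$ is upper triangular with unit diagonal, and $X^{\pm1}-I$ are localized. In that case either $H$ itself is of type I, or*

$$\limsup_{n\to+\infty}\delta_n^{1/n}=\limsup_{n\to-\infty}\delta_n^{1/|n|}=|z_*|^2,$$

*where $0<|z_*|<1$ and $-(z_*+1/z_*)$ is an eigenvalue of $H$.*

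A unitary model is thus of type I whenever it has no bound state, or whenever $\delta_n$ decays faster than every exponential at one end.

No fixed exponential rate would suffice here, as a complexified one-soliton lattice shows (cf. [10, 11]). Take $0<z_0<1$ and a non-real $c$, and put

$$\varrho_n=\frac{z_0^{1-n}+cz_0^{n-1}}{z_0^{-n}+cz_0^{n}},\qquad v_n=\varrho_{n-1}-\varrho_n,\qquad u_n=l_n=\sqrt{\varrho_n/\varrho_{n+1}} .$$

Since $\varrho_n+1/\varrho_{n+1}=z_0+1/z_0$, eq. (5) is solved by $y_n=z^n(1-\varrho_nz)/(1-z_0z)$. Hence $b=0$ and $|a|=|L|=1/z_0$, so $S$ is unitary. The $v_n$ are not all real, and $d_n=O(z_0^{2|n|})$ with $z_0$ as small as we please.

### 2.5 General $W$, and $h\to0$

Part of the argument survives when $W$ is an arbitrary finite matrix. The matching conditions then form a finite linear system, rational in $z$ and nonsingular for small $z\neq0$. So $S(z)$ is rational. Replacing $z$ by $1/z$ interchanges incoming and outgoing waves, whence $\tilde SS=I$ and

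$$\tilde RR+\tilde T_{\rm r}T=1,\qquad \tilde R\,T_{\rm r}+\tilde T_{\rm r}R_{\rm r}=0 .$$

If (4) holds at infinitely many energies, it holds on the whole circle. The first relation and the Cauchy–Schwarz inequality then give $|\tilde R|^2+|\tilde T_{\rm r}|^2\ge1$, that is, $|T_{\rm r}|\ge|T|$.

If $|T_{\rm r}|\equiv|T|\not\equiv0$, the inequality is saturated, so $\tilde R=\bar R$ and $\tilde T_{\rm r}=\bar T$. The second relation then says that the columns of $S$ are orthogonal and that $|R_{\rm r}|=|R|$. Thus *for every finite $W$ with equal, nonzero transmittances, (4) implies unitarity.* Reality does not follow in this generality, as the side-coupled gain–loss pairs of [4] show.

In the continuum, consider $-d^2/dx^2+V$ with $\int e^{c|x|}|V|\,dx<\infty$ for all $c$. We use the standard Volterra estimates [14], which do not require $V$ to be real:

- The Jost solutions $f^\pm(x,k)$ and the functions $ka(k)$, $kb(k)$ are entire in $k$.
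- $f^+(k)=a(k)f^-(-k)+b(k)f^-(k)$, and $a(k)a(-k)-b(k)b(-k)=1$.
- $e^{\mp ikx}f^\pm\to1$ and $a\to1$ as $|k|\to\infty$ with ${\rm Im}\,k\ge0$, uniformly in $x$.

If (4) holds on an interval, analyticity extends $|a|^2-|b|^2=1$ to all real $k\ne0$. Eq. (13) with $U=L=1$ gives $a(-k)=\overline{a(k)}$ and $b(-k)=\overline{b(k)}$. The Jost solutions $g^\pm$ of $\bar V$ therefore have the same $a$ and $b$, and at each $x$

$$\frac{g^+f^--g^-f^+}{k\,a}=\frac{g^-(-k)f^-(k)-g^-(k)f^-(-k)}{k}.$$

The right side is entire and even, and the left side tends to zero at infinity in the closed upper half-plane. By Liouville's theorem both vanish.

So $g^+/g^-=f^+/f^-$ for large imaginary $k$. Differentiating in $x$ and using the equality of the Wronskians, we get $(g^-)^2=(f^-)^2$. Hence $g^-=f^-$ and $V=\bar V$. Thus *a superexponentially decaying potential which obeys (4) on an interval of energies is real.*

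## 3 Summary

The conservation law found in [2] has two causes. The numbers $v_n$ and $u_nl_n$ are real, and the two hopping directions are balanced, $U=\bar L$. ${\cal PT}$-symmetry supplies only the second, and it is neither necessary nor sufficient for (4).

The criteria of [3, 4, 5] show how to build conservative models. For nearest-neighbour chains we have shown which others exist. At finite range there are just two further families, and they conserve probability in one direction only. For $|U|=|L|$ and quasi-analytic decay, every conservative model is a localized transform of a real one, and a nonzero imaginary part requires a bound state. At every slower decay rate, the one-sided law no longer implies unitarity.

Two cases remain unclassified. One is that of infinite-range chains with $|U|>|L|$, which would extend type II. The other is that of conservative non-unitary chains whose decay violates (15). We have also not established continuum analogues of Theorems 3 and 4. These might place the Scarf II examples of [6] in a complete list.
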